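\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Cyl}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\title{Goodman-Strauss theorem with a single tile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the theorems of Mozes, Goodman-Strauss and Vereshchagin, substitution
tilings can be enforced by local rules. The price is a huge number of decorated
tiles. We show that one undecorated tile suffices if extra dimensions are allowed.

For every finite set of polygons with side-to-side matching rules we construct a
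connected polyhedral tile in some $\R^N$ whose tilings are exactly the cylinders
over the tilings of the plane that obey the rules, with small teeth added to the
sides. Side lengths and angles are arbitrary, and tiles may occur in infinitely
many orientations. Hence every planar polygonal substitution of finite local
complexity is enforced by a monotile.

For polygons with rational vertices we also give a construction, with a
disconnected tile, whose dimension does not depend on the rules. In particular, a
single tile in $\R^6$ enforces the pinwheel substitution of Conway and Radin.
\end{abstract}

\section{Introduction}

\subsection{Tile Sets and Local Rules}

A \emph{tile set} $\A$ is a non-empty finite set of simple polygons with colored
sides, called \emph{prototiles}. Vertices with angle $180^\circ$ are allowed. The
set of colors carries an involution $c\mapsto\bar c$, possibly the identity. A
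\emph{tile} is the image of a prototile under a \emph{motion}, that is, an
orientation-preserving isometry. Mirror images, when they are wanted, are listed
as separate prototiles.

Two sets \emph{overlap} if their interiors meet. A \emph{packing} is a family of
pairwise non-overlapping sets, and it is a \emph{tiling} of its union. A tiling of
the plane by tiles is \emph{proper} if it is side-to-side and every side has colors
$c$ and $\bar c$, for some $c$, in the two tiles sharing it. Proper tilings and
their mirror images are called \emph{legal}.

This kind of rule is general. Any local rule whose tilings have finite local
complexity, up to shifts or up to motions, can be rewritten in this form
(Lemma~\ref{l-rules} in the Appendix).

\subsection{Goodman-Strauss Theorem}

A \emph{substitution} dissects an inflated copy of each polygon from a finite
list into copies of polygons from the list. Its iterations produce
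\emph{supertiles}. In a \emph{substitution tiling} every finite fragment occurs in
a supertile. A tiling is \emph{hierarchical} if the substitution can be undone in
it infinitely many times.

Mozes~\cite{m} showed that, under mild conditions, substitution tilings by squares
are obtained from proper tilings by erasing colors. Radin~\cite{ra} found local
rules for the pinwheel substitution, whose tiles occur in infinitely many
orientations. Goodman-Strauss~\cite{gs} proved a general theorem of this kind.
Building on the work of Fernique and Ollinger~\cite{fo}, Vereshchagin gave a version with
explicit assumptions~\cite{v1}, and then reduced the assumptions to finite local
complexity~\cite{v2}. All these constructions replace each polygon by a very large
number of decorated ones. It is natural to ask how many tiles are really needed.

\subsection{Monotiles}

A few particular substitutions are enforced by one tile. Examples are the tile of
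Socolar and Taylor~\cite{st}, the hat~\cite{hat}, and the chair tiles of
Tsiokos~\cite{ts} and Goodman-Strauss~\cite{gs2}.

There are also general methods of encoding many constraints in one tile. They gave
aperiodic translational tiles, first in high dimension~\cite{gt} and then in
dimension three~\cite{oa}. They also showed that tiling by a single
polycube~\cite{dl2}, or by a single disconnected polyomino~\cite{poly}, is
undecidable. These methods work on a square or cubic lattice. A tiling with
finitely many orientations can be moved to a lattice, but in general only by
deforming its geometry~\cite{sw}, and the pinwheel tilings have infinitely many
orientations. The Schmitt--Conway--Danzer tile~\cite{da} does force infinitely many
orientations when mirror images are forbidden, but its tilings are just twisted
stacks of periodic layers. Finally, one tile can imitate many if gaps are
allowed~\cite{one} or if an atlas of neighborhoods is prescribed~\cite{fl}.

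\subsection{Our contribution}

We show that every tile set, with its exact geometry, is enforced by the shape of
a single tile of higher dimension.

A \emph{polyhedral set} in $\R^N$ is a finite union of $N$-dimensional simplices.
Polyhedral sets in the plane are called \emph{pieces}. A \emph{copy} of a set, or
of a tiling, is its image under any isometry, reflections included. Copies are not
colored and need not meet face-to-face.

\begin{definition}
Pieces $P_1,\dots,P_m$ \emph{realize} a tile set $\A$ if there is a map from the
set of tilings of the plane by their copies \emph{onto} the set of legal tilings
that commutes with isometries and is local. The latter means that the tiles at a
point are determined by the pieces within a bounded distance from it.
\end{definition}

\begin{definition}
A polyhedral set $T\subset\R^N$ \emph{enforces} $\A$ if there are pieces
$P_1,\dots,P_m$ realizing $\A$, and tilings $\Cyl_i$ of the cylinders
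$P_i\times\R^{N-2}$ by copies of $T$, with the following property. Up to isometry,
the tilings of $\R^N$ by copies of $T$ are exactly those obtained by taking a
tiling of the plane by copies of the pieces and filling the cylinder
$P\times\R^{N-2}$ over each of its members $P$ with a copy of some $\Cyl_i$.
\end{definition}

\begin{theorem}\label{th-main}
Every tile set is enforced by a polyhedral set with connected interior in some
$\R^N$.
\end{theorem}

The pieces in this theorem are simply the triangles of a triangulation of the
prototiles, with small teeth in place of colors. The dimension is twice their
number. In the second theorem the dimension depends on the shapes alone.

\begin{theorem}\label{th-rat}
Assume that all vertices of the prototiles of $\A$ lie in $\Q^2$. Assume that,
ignoring colors, the prototiles fall into $k$ congruence classes, where a
congruence may reverse orientation and must map vertices to vertices. Then $\A$ is
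realized by $k+2$ pieces and is enforced by a polyhedral set in $\R^{2k+4}$.
\end{theorem}

Theorem~\ref{th-main} gives a monotile for every planar polygonal substitution of
finite local complexity. Theorem~\ref{th-rat} gives a monotile in $\R^6$ for the
pinwheel substitution.

Both theorems rest on a construction of one tile that tiles several prescribed
cylinders, each in its own position, and can do nothing else. Several ingredients
have predecessors. Tiles common to several lattices were studied by
Kolountzakis~\cite{ko}. Greenfeld and Kolountzakis~\cite{gk} used high dimension to
make tiles connected. Passing from vanishing mixed differences to a sum of periodic
functions is a basic step in the work of Kari and Szabados~\cite{ks}. In Section~4
a wheel stores a state in its rotation angle, as in~\cite{one,dl1}, and small
fillers turn forbidden pairs into overlaps, as in~\cite{dl1,sta}.

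\emph{The structure of the paper.}
Section~2 contains the construction of a common tile for several cylinders.
Theorem~\ref{th-main} is derived in Section~3 and Theorem~\ref{th-rat} in
Section~4. Section~5 applies them to substitutions and lists what we do not prove.
The Appendix converts general local rules into colors.

\section{Several Cylinders from One Tile}

For a lattice $L\subset\R^2$ let $\Gamma(L)$ be the group of all maps
$x\mapsto\pm x+l$ with $l\in L$. A triangle whose only lattice points are its three
vertices is a fundamental domain of $\Gamma(L)$. The half-turns about the midpoints
of its sides generate $\Gamma(L)$.

\begin{definition}
A piece $P$ is \emph{balanced with multiplicity $\mu$} if for some lattice $L$:
\begin{itemize}
\item[B1:] almost every orbit of $\Gamma(L)$ has exactly $\mu$ points in $P$;
\item[B2:] for all $x$ in some non-empty open set, $\Gamma(L)$ is generated by its
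elements that take one point of $\Gamma(L)x\cap P$ to another.
\end{itemize}
\end{definition}

\begin{theorem}[Cylinder Theorem]\label{th-cyl}
Let $P_1,\dots,P_m$, $m\ge2$, be balanced pieces with the same multiplicity
$\mu\ge3$, and let $N=2m$. There are a polyhedral set $T\subset\R^N$ and tilings
$\Cyl_i$ of the cylinders $P_i\times\R^{N-2}$ by copies of $T$ such that every
tiling of $\R^N$ by copies of $T$ splits, in a unique way, into copies of
$\Cyl_1,\dots,\Cyl_m$. If all $P_i$ have connected interiors, then so does $T$.
\end{theorem}

No relation between the lattices of different pieces is assumed. This is what will
allow arbitrary lengths and angles.

\subsection{The tile: the general plan}

Let $\Gamma_j$ be the group of the piece $P_j$. Suppose that $m=2$ and that $P_1$
and $P_2$ are cut into fundamental domains $D_1,\dots,D_\mu$ and $E_1,\dots,E_\mu$
of their groups. Consider the set
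$$
(D_1\times E_1)\cup\dots\cup(D_\mu\times E_\mu)\subset\R^4 .
$$
Its images under $\Gamma_2$ tile $P_1\times\R^2$, and its images under $\Gamma_1$
tile $\R^2\times P_2$. The same is true for any other way of matching the $D$'s
with the $E$'s, and the matching may vary from orbit to orbit. We use this freedom
to connect the tile and to put locks on it. A lock can be closed in two ways,
either along $\Gamma_1$ or along $\Gamma_2$. A short computation will show that all
locks of a tile make the same choice.

\subsection{The tile: the formal definition}

\subsubsection{Cells and diagonals}

The group $\Gamma=\Gamma_1\times\dots\times\Gamma_m$ acts on $\R^N=(\R^2)^m$. Let
$\Gamma^i$ be the product of all its factors except $\Gamma_i$, and let
$P=P_1\times\dots\times P_m$.

For each $j$ choose a $\Gamma_j$-invariant triangulation of the plane in which
$P_j$ is a union of triangles and the centers of all half-turns from $\Gamma_j$ are
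vertices. Then no element of $\Gamma_j$ other than the identity preserves a
triangle or an edge. Products of $m$ triangles, one from each triangulation, are
called \emph{cells}. The group $\Gamma$ acts freely on cells and on their facets,
with finitely many orbits. Choose one \emph{basic} cell in each orbit of cells.

For a basic cell $K$ let $A(K)=\{a\in\Gamma\mid aK\subset P\}$. By B1,
$$
A(K)=A_1\times\dots\times A_m,\qquad A_j\subset\Gamma_j,\qquad |A_j|=\mu .
$$
By B2 there is a basic cell $K_0$ for which $A_jA_j^{-1}$ generates $\Gamma_j$ for
every $j$. A \emph{diagonal} of $K$ is a set $\sigma\subset A(K)$ that projects
bijectively onto each $A_j$.

\begin{obs}\label{o-diag}
Two elements of $A(K)$ that differ in all coordinates lie in a common diagonal. For
any distinct $a,a'\in A(K)$ some diagonal contains $a$ but not $a'$.
\end{obs}
\begin{proof}
The first claim is clear. If $a$ and $a'$ agree in some coordinate, then no
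diagonal through $a$ contains $a'$. Otherwise change the first coordinate of $a'$
to a third value, and take a diagonal through $a$ and the resulting element. That
element agrees with $a'$ in the second coordinate, so the diagonal misses $a'$.
\end{proof}

We will cut every basic cell $K$ into non-overlapping polyhedral \emph{regions}
$X_\sigma$, one for each of its diagonals, and set
\begin{equation}\label{e-tile}
T=\bigcup_K\ \bigcup_\sigma\ \bigcup_{a\in\sigma}aX_\sigma .
\end{equation}
Thus the part of $T$ inside the cell $aK$ is the union of $aX_\sigma$ over all
$\sigma\ni a$.

\subsubsection{Regions}

\begin{lemma}\label{l-reg}
The regions can be chosen so that:
\begin{itemize}
\item[\rm R1:] every region has connected interior;
\item[\rm R2:] for every ordered pair $(\sigma,\sigma')$ of distinct diagonals of
$K$, some cube inside $K$ has one half in $X_\sigma$ and the other half in
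$X_{\sigma'}$, and these cubes are disjoint;
\item[\rm R3:] if cells $\gamma K$ and $\gamma'K'$ share a facet and $\sigma,\sigma'$
are any diagonals of the basic cells $K,K'$, then some cube bisected by this facet
has its halves in $\gamma X_\sigma$ and $\gamma'X_{\sigma'}$.
\end{itemize}
\end{lemma}
\begin{proof}
Take one facet from each orbit. Place on it small disjoint cubes, one for each pair
$(\sigma,\sigma')$ from R3, and label their halves by $\sigma$ and $\sigma'$. Spread
these cubes by $\Gamma$. No conflict arises, since $\Gamma$ acts freely on facets.
Add small labeled cubes for R2.

Each basic cell now contains finitely many labeled half-cubes, and the rest of it
has connected interior. Single out one diagonal $\sigma_0$. For every other
$\sigma$, join the half-cubes labeled $\sigma$ by polygonal arcs running through
the rest of the cell. As $N\ge4$, the arcs can be made pairwise disjoint, and they
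do not disconnect the rest. This remains true when they are thickened to thin
polyhedral tubes. For $\sigma\ne\sigma_0$ let $X_\sigma$ consist of its half-cubes
and tubes, and let $X_{\sigma_0}$ be the closure of what is left.
\end{proof}

\subsubsection{Locks}

A \emph{lock} is an ordered pair $(\sigma,\sigma')$ of distinct diagonals of $K_0$.
In the cube that R2 assigns to a lock, take a thin simplex $S$. Its base lies in the
middle of the wall between the two halves, and its apex lies near the center of the
$\sigma'$-half. Remove $S$ from $X_{\sigma'}$ and add it to $X_\sigma$. Having done
this for all locks, define $T$ by~\eqref{e-tile}.

For $a\in\sigma\setminus\sigma'$ the simplex $aS$ sticks out of $T$, and we call it
a \emph{pin} of this lock. For $a\in\sigma'\setminus\sigma$ it is cut out of $T$,
and we call it a \emph{pinhole}. For the other $a$ the tile does not change.

We measure solid angles as fractions of the full angle. Let the bases of the
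simplices shrink while their shape stays fixed. The angles at the apexes then tend
to $0$. The solid angles of $T$ at all other points stay bounded away from $0$.
Indeed, far from the simplices they do not change. Near a simplex they tend to the
angles of a half-space to which a perpendicular prism is added, or from which it is
removed. Hence we can choose the simplices, and perturb them slightly, so that for
some $\omega>0$:
\begin{itemize}
\item[L1:] the apex angles of different locks are different and lie in
$(\omega,2\omega)$;
\item[L2:] at every point of $T$ other than the apex of a pin, the solid angle of
$T$ is at least $2\omega$;
\item[L3:] the cone of each simplex at its apex has no symmetries.
\end{itemize}

\subsection{Proof of the correctness of the construction}

We begin with the easy direction.

\begin{prop}\label{p-cyl}
The sets $\delta T$, $\delta\in\Gamma^i$, tile the cylinder
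$\{x\in(\R^2)^m\mid x_i\in P_i\}$. If all $P_j$ have connected interiors, then so
does $T$.
\end{prop}
\begin{proof}
A generic point $x$ lies in $\gamma X_\sigma$ for a unique $\gamma\in\Gamma$, a
unique basic cell, and a unique diagonal $\sigma$ of that cell. We have
$x\in\delta T$ if and only if $\delta^{-1}\gamma\in\sigma$, and $x_i\in P_i$ if and
only if $\gamma_i\in A_i$. If $\gamma_i\in A_i$, then exactly one element of
$\sigma$ has $i$th coordinate $\gamma_i$, so exactly one $\delta\in\Gamma^i$ fits.
Otherwise none does.

By R1 and R2 the part of $T$ inside each cell of $P$ has a non-empty connected
interior. The locks do not affect this. By R3 the parts inside two cells of $P$ with
a common facet are joined across that facet. If all $P_j$ have connected interiors,
then any two cells of $P$ are linked by a chain of such steps.
\end{proof}

Denote this tiling by $\Cyl_i$. After a permutation of coordinates it is a tiling
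of $P_i\times\R^{N-2}$. From now on $A=A(K_0)$.

\begin{obs}\label{o-dist}
The sets $a^{-1}T$, $a\in A$, are pairwise distinct. If $a$ and $a'$ differ in all
coordinates, then $a^{-1}T$ and $a'^{-1}T$ overlap. The tile $T$ has no symmetries.
\end{obs}
\begin{proof}
The part of $a^{-1}T$ inside $K_0$ is the union of $X_\sigma$ over $\sigma\ni a$.
So the first two claims follow from Observation~\ref{o-diag}. By L1 and L2, a
symmetry of $T$ takes the apex of a pin $aS$ to the apex of a pin $a'S$ of the same
lock. By L3 it equals $a'a^{-1}$. Then $a^{-1}T=a'^{-1}T$, and so $a=a'$.
\end{proof}

Fix a tiling $\T$ of $\R^N$ by copies of $T$. For an isometry $g$ let $f(g)=1$ if
$gT\in\T$, and let $f(g)=0$ otherwise.

\begin{lemma}[Lock Lemma]\label{l-lock}
Let $(\sigma,\sigma')$ be a lock and $h$ an isometry. If $f(ha^{-1})=1$ for some
$a\in\sigma'\setminus\sigma$, then $f(hb^{-1})=1$ for some
$b\in\sigma\setminus\sigma'$.
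\end{lemma}
\begin{proof}
Let $S$ be the simplex of the lock. The tile $ha^{-1}T$ has the pinhole $hS$. At its
apex, the solid angles of the other tiles add up to the apex angle of $S$, which
lies in $(\omega,2\omega)$. By L2 each of these tiles has the apex of a pin there.
By L1 there is just one such tile $gT$, and its pin $gbS$ belongs to the same lock.
The cones of $gbS$ and $hS$ at the common apex coincide, so $gb=h$ by L3.
\end{proof}

\begin{lemma}[Rectangle Lemma]\label{l-rect}
For all $i$, all $\gamma\in\Gamma_i$, $\delta\in\Gamma^i$ and all isometries $g$,
\begin{equation}\label{e-rect}
f(g)+f(g\gamma\delta)=f(g\gamma)+f(g\delta).
\end{equation}
\end{lemma}
\begin{proof}
Let $A^i=\prod_{j\ne i}A_j$. Take distinct $a,a'\in A_i$, and take $b,b'\in A^i$
that differ in all coordinates. Let $\sigma$ be a diagonal through $ab$ and $a'b'$.
Replacing these two elements by $ab'$ and $a'b$ gives another diagonal $\sigma'$.
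For any $h$ consider the sums
$$
f\bigl(h(ab)^{-1}\bigr)+f\bigl(h(a'b')^{-1}\bigr)
\quad\text{and}\quad
f\bigl(h(a'b)^{-1}\bigr)+f\bigl(h(ab')^{-1}\bigr).
$$
Each is at most $1$ by Observation~\ref{o-dist}. By the Lock Lemma for
$(\sigma,\sigma')$ and for $(\sigma',\sigma)$, if one of them is positive, then so
is the other. Hence they are equal. With $h=gab$ this is~\eqref{e-rect} for
$\gamma=aa'^{-1}$ and $\delta=bb'^{-1}$.

Such $\gamma$ generate $\Gamma_i$ by the choice of $K_0$. Such $\delta$ generate
$\Gamma^i$. Indeed, as $\mu\ge3$, for any two elements of $A^i$ there is a third one
that differs from both in all coordinates. So the group they generate contains
$A^i(A^i)^{-1}$, and hence $A_jA_j^{-1}$ for each $j\ne i$.

Since $\gamma$ and $\delta$ commute, \eqref{e-rect} says that the function
$g\mapsto f(g\gamma)-f(g)$ is invariant under right multiplication by $\delta$.
Thus for fixed $\gamma$, the $\delta$ satisfying~\eqref{e-rect} for all $g$ form a
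subgroup. The same holds with the roles of $\gamma$ and $\delta$ exchanged. The
lemma follows.
\end{proof}

\begin{prop}\label{p-split}
Every tile of $\T$ belongs to exactly one subfamily of $\T$ that is a copy of some
$\Cyl_i$.
\end{prop}
\begin{proof}
Let $gT\in\T$ and put $\varphi(\gamma)=f(g\gamma)$ for $\gamma\in\Gamma$. Then
$\varphi(1)=1$. By Observation~\ref{o-dist}, two of the sets $g\gamma T$ are
distinct and overlap, so $\varphi$ is not constant. Hence it depends on some
coordinate $i$. By the Rectangle Lemma,
$$
\varphi(\gamma\delta)=u(\gamma)+v(\delta)\qquad(\gamma\in\Gamma_i,\ \delta\in\Gamma^i)
$$
for some integer-valued functions $u,v$, and $u$ is not constant. If $v$ were not
constant either, two values of $\varphi$ would differ by at least $2$. So $\varphi$
depends \emph{only} on the $i$th coordinate. In particular $\varphi=1$ on
$\Gamma^i$, that is, $g\Cyl_i\subset\T$.

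Since $T$ has no symmetries, the only copy of $\Cyl_j$ containing $gT$ is
$g\Cyl_j$. If it were included in $\T$ for some $j\ne i$, then $\varphi$ would equal
$1$ on $\Gamma_i\subset\Gamma^j$ and hence everywhere.
\end{proof}

Theorem~\ref{th-cyl} is proved.

\section{Main Theorem}

\subsection{Making the cylinders parallel}

Call a finite set of pieces \emph{sharp} if there is $\beta>0$ such that at every
point of every piece, either the interior angle is at least $2\beta$, or the piece
is locally a wedge with angle in $(\beta,2\beta)$. Points of the second kind are
\emph{spikes}. A \emph{notch} is a point where the complement of the piece is locally
a wedge with angle in $(\beta,2\beta)$. A packing by copies of the pieces is
\emph{tight} if it is non-empty and every notch in it is filled by a spike of the
same angle.

\begin{lemma}\label{l-par}
Let $P_1,\dots,P_m$, $m\ge2$, be a sharp set of pieces. Then every tiling of the
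plane by their copies is tight. Assume further that the pieces are balanced with a
common multiplicity $\mu\ge3$, that they realize $\A$, and that every tight packing
covers the plane. Then the tile $T$ from the Cylinder Theorem enforces $\A$.
\end{lemma}
\begin{proof}
Consider a tiling of $\R^N$, $N\ge2$, by copies of the cylinders
$P_i\times\R^{N-2}$. The solid angle of a cylinder at a point equals the angle of its
cross-section at the corresponding point, both taken as fractions of the full angle.
Take a point of a cylinder that lies over a notch. The angles of the other cylinders
at this point add up to the angle of the notch. Each of them exceeds $\beta$, and
the sum is less than $2\beta$. So there is one such cylinder, and it has a spike of
the same angle. The two wedges coincide, hence so do their $(N-2)$-dimensional
edges. Thus the two cylinders are parallel.

It follows that the cross-sections of all cylinders parallel to a given one form a
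tight packing. For $N=2$ this is the first claim. Under the further assumptions this
packing covers the plane, so there is no room for other cylinders. It remains to
apply the Cylinder Theorem.
\end{proof}

To show that tight packings cover the plane we use the following fact.

\begin{lemma}\label{l-cover}
Consider a non-empty packing by copies of finitely many pieces. Let a polygon be
rigidly attached to each piece, with area less than twice that of the piece. Assume
that the sides of all these polygons split into pairs so that the two sides in a pair
coincide and their polygons adjoin them from opposite directions. Then the polygons
form a side-to-side tiling of the plane.
\end{lemma}
\begin{proof}
The family of polygons is locally finite. The number of polygons covering a generic
point does not change when the point crosses a side. So it is a constant $c\ge1$.
The pieces do not overlap, so comparing areas in a large disk gives $c<2$.
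\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}

Triangulate every prototile without adding vertices on its sides. Give the two sides
of each cut new colors $c\ne\bar c$ that are used nowhere else. In a proper tiling
the triangles must then assemble into the original tiles, in a unique way. So we may
assume that all prototiles are triangles. Adding the length of a side to its color,
we may also assume that all sides of color $c$ or $\bar c$ have equal length.

Fix $\beta>0$ much smaller than all angles of the triangles, and $\eta>0$ much
smaller than all their altitudes. Assign distinct angles $\beta_c\in(\beta,2\beta)$
to the colors. Traverse each triangle counterclockwise. A \emph{$c$-tooth} centered
at a point of a side consists of two isosceles triangles based on that side, each
with height $\eta$ and apex angle $\beta_c$. The first one stands at distance $\eta$
before the center and is added. The second one stands at distance $\eta$ after the
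center and is cut out. The half-turn about the center interchanges them.

On each side of color $c$ put a $c$-tooth centered at $3/8$ of its length and a
$\bar c$-tooth centered at $5/8$. Let $P_1,\dots,P_m$ be the resulting pieces. If
there is only one, list it twice. The pieces have connected interiors and form a
sharp set.

\begin{lemma}\label{l-16}
Each $P_i$, placed with a vertex of its triangle at the origin, is balanced with
multiplicity $16$.
\end{lemma}
\begin{proof}
Cut the triangle into 16 congruent triangles, dividing each side into four equal
parts. Let $L$ be the lattice generated by their vertices. Each small triangle is a
fundamental domain of $\Gamma(L)$. The center of a tooth is the midpoint of a side
of a small triangle. So making a tooth means moving a part of the large triangle by
an element of $\Gamma(L)$, and B1 holds with $\mu=16$. Some small triangle has all
three of its neighbors inside the large one. Points near its centroid satisfy B2.
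\end{proof}

If we put teeth on all tiles of a legal tiling, they fit together, and we get a
tiling by copies of the pieces. The converse holds in a strong form.

\begin{prop}\label{p-teeth}
Every tight packing by copies of $P_1,\dots,P_m$ is obtained from a legal tiling by
putting on teeth.
\end{prop}
\begin{proof}
Let $P$ be a member of the packing and let $a$ be a side of its triangle, of color
$c$. Identify $a$ with $[0,1]$. The notch of the tooth at $3/8$ is filled by the
spike of a $c$-tooth on a side $a'$ of another member $P'$. The heights of the spike
and the notch are equal. So $a$ and $a'$ lie on one line, with the triangles on
opposite sides of it. They also have the same length.

Suppose that exactly one of $P,P'$ is reflected. Then the notch of this tooth of $P'$
and the spike of our tooth of $P$ lie on opposite sides of the filled notch. The
spike of $P$ therefore enters $P'$ through a straight part of $a'$, which is
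impossible. So $P$ and $P'$ have the same handedness, and the two teeth have the same
center.

Suppose that the tooth of $P'$ is at $3/8$ of $a'$. Then $a'=[-1/4,3/4]$ and its
teeth are at $3/8$ and $1/8$. The spike of $P$ near $5/8$ enters $P'$, which is again
impossible. So the tooth is at $5/8$ of $a'$. This means that $a'=a$ and that $a'$
has color $\bar c$.

Two members glued to $P$ along the same side would overlap. Hence the sides split
into pairs, and by Lemma~\ref{l-cover} the triangles tile the plane side-to-side.
Neighbors have the same handedness and matching colors, so the tiling is legal.
\end{proof}

Thus the pieces realize $\A$, by the map that erases the teeth and reads the colors
from their angles. Also every tight packing covers the plane. By Lemmas~\ref{l-par}
and~\ref{l-16}, Theorem~\ref{th-main} is proved.

\section{Rational Prototiles}

In this section we prove Theorem~\ref{th-rat}. For rational pieces, however
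complicated, the assumptions of the Cylinder Theorem hold automatically.

\begin{lemma}\label{l-rat}
Any finitely many pieces with rational vertices are balanced with a common
multiplicity $\mu\ge3$.
\end{lemma}
\begin{proof}
Take a large $q$ such that all vertices lie in $\frac1q\Z^2$. For the $j$th piece
use the lattice $L=\frac1{qn_j}\Z\times\frac1q\Z$, where $n_j$ is a positive integer.
The piece can be cut into lattice triangles with no further lattice points. So B1
holds with multiplicity $n_j\cdot2q^2\operatorname{area}(P_j)$, and suitable $n_j$
make these numbers equal. As $q$ is large, for an open set of points $x$ the piece
contains $x$, its shifts by two basis vectors of $L$, and its image under a half-turn
from $\Gamma(L)$. This gives B2 and $\mu\ge3$.
\end{proof}

By Lemma~\ref{l-par}, it suffices to construct a sharp set of $k+2$ rational pieces
that realize $\A$ and whose tight packings cover the plane.

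\subsection{The pieces: the general plan}

There will be $k$ \emph{frames}, a \emph{wheel} and a \emph{staple}. A frame is an
uncolored prototile with tiny holes called \emph{sockets}. Each socket accepts one
\emph{stud}. The staple consists of two studs. The wheel consists of one unpaired
stud, the \emph{hub}, and of many copies of the staple, the \emph{keys}.

Each frame has a chain of an odd number of sockets. Staples cannot fill it, so it
must receive a hub, and the position of the hub tells which prototile the frame
stands for. Staples lying across the sides tie frames to their neighbors. If two
neighbors violate the rules, then keys of their wheels collide. Finally, a frame has
sockets at all places where a key can land in a legal tiling, and the unused ones
are filled by staples.

\subsection{The pieces: the formal definition}

Call an isometry \emph{rational} if it preserves $\Q^2$. Rational isometries are
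dense among all isometries. An isometry that maps a segment with rational ends onto
another such segment is rational.

Let $\Delta_1,\dots,\Delta_k$ be rational polygons representing the congruence
classes, each with the origin in its interior. Let $\rho$ bound their diameters.
Number the prototiles by $t=1,\dots,n$ so that those congruent to $\Delta_j$ get the
numbers $p_j\le t\le q_j$. For these $t$ write $j(t)=j$, and fix a congruence between
$\Delta_j$ and the $t$th prototile. A tile of a legal tiling can then be recorded as
a pair $(g,t)$, where $g$ is an isometry. It occupies the polygon $g\Delta_{j(t)}$,
and we call $g(0)$ its \emph{center}.

The \emph{relative position} of $(g,t)$ and $(g',t')$ is the triple
$(t,g^{-1}g',t')$. A triple $(t,x,t')$ is \emph{legal} if it occurs in a legal
tiling. It is a \emph{contact} if $\Delta_{j(t)}$ and $x\Delta_{j(t')}$ share a side
and do not overlap. There are finitely many contacts, and all are rational. In a
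side-to-side tiling, tiles at a bounded distance are linked by a bounded number of
contacts. So all legal triples are rational, and for each $R$ only finitely many of
them have $|x(0)|\le R$.

\subsubsection{The rotation}

Choose a rational rotation $\tau$ about the origin, of infinite order, such that
$$
\tau^px(0)\ne x'(0)\qquad\text{for }0<|p|\le2n,
$$
whenever $x$ comes from a contact and $x'$ comes from a legal triple. As
$0<|x(0)|\le2\rho$, this excludes only finitely many angles.

The wheel of a tile $(g,t)$ will be placed by the isometry $g\tau^{2t}$, called its
\emph{wheel position}. Accordingly, the \emph{offset} of a triple $(t,x,t')$ is
$\tau^{-2t}x\tau^{2t'}$.

\begin{obs}\label{o-off}
If a contact and a legal triple have the same offset, then they are equal.
\end{obs}
\begin{proof}
Apply the common offset to the origin. By the choice of $\tau$, the first entries of
the triples are equal. The same argument for the inverse offset shows that the third
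entries are equal. Then so are the second ones.
\end{proof}

\subsubsection{Corridor sockets and side sockets}

Let $\eps>0$ be a small rational number and let $e=(\eps,0)$. The stud $C$ will be a
tiny polygon around $e$, and the staple will be $C\cup\tau C$. We identify a socket
with the rational isometry $s$ for which the hole is $sC$. The point $s(e)$ is the
\emph{site} of the socket. A staple fits into sockets $s$ and $s\tau$.

The \emph{corridor sockets} of $\Delta_j$ are $\tau^i$ for $2p_j\le i\le2q_j$.

For each side length $\ell$ fix a side $I_\ell$ of this length of one of the polygons
$\Delta_j$. For a side $a$ of length $\ell$, let $H(a)$ be the set of the four
isometries mapping $I_\ell$ onto $a$. Choose rational rotations $r_\ell$, independent
of $\eps$, such that
\begin{equation}\label{e-dir}
\text{the segments }\tau^dr_\ell^{-1}I_\ell\ \ (|d|\le2,\text{ all }\ell)
\text{ are pairwise non-parallel}
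\end{equation}
and $r_\ell^{-1}I_\ell$ is not parallel to $\tau e-e$. Let $u_\ell$ be $r_\ell$
followed by a rational shift such that:
\begin{itemize}
\item[U1:] $u_\ell(0)$ is within $2\eps$ of the midpoint of $I_\ell$, and $u_\ell(e)$,
$u_\ell\tau(e)$ lie strictly on opposite sides of $I_\ell$;
\item[U2:] the eight points $hu_\ell\tau^i(e)$, $h\in H(I_\ell)$, $i\in\{0,1\}$, are
distinct;
\item[U3:] $|hu_\ell(0)|\ne|x(0)|$ for every side $a$ of length $\ell$ of every
$\Delta_j$, every $h\in H(a)$, and every legal triple $(t,x,t')$.
\end{itemize}
To get U1, move the midpoint of the segment $[e,\tau e]$ to the midpoint of $I_\ell$.
A small generic change of the shift then gives U2 and U3.

The \emph{side sockets} of $\Delta_j$ at a side $a$ of length $\ell$ are those
isometries $hu_\ell\tau^i$, $h\in H(a)$, $i\in\{0,1\}$, whose sites lie in $\Delta_j$.
For each $h$ there is exactly one such $i$.

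\subsubsection{Keys}

Let $Y$ be the finite set of \emph{forbidden offsets}. It consists of the offsets of
all contacts that are not legal, and of all isometries $\tau^{-2t}s$, where $s$ is a
side socket of $\Delta_{j(t)}$. By Observation~\ref{o-off} and U3, no legal triple has
a forbidden offset. For small $\eps$ we have $0<|y(0)|\le2\rho$ for all $y\in Y$.

For each $y\in Y$ we choose a rational motion $k_y$ with $|k_y(0)|<1$. The isometries
$k_y$ and $yk_y$ are called \emph{keys}. Let $Z$ consist of the identity, of all
$y\in Y$, and of all $g^{-1}w$ and $g^{-1}wy$, where $(g,t)$ is a tile and $w$ is a
wheel position in one legal tiling, with $|g(0)-w(0)|\le1+3\rho$. The set $Z$ is
finite and does not depend on the keys. We require:
\begin{itemize}
\item[K1:] for every key $\kappa$ we have $|\kappa(0)|>10\eps$, and for every wheel
position $w$ in a legal tiling, the point $w\kappa(0)$ is more than $10\eps$ away from
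all sides and all centers of that tiling;
\item[K2:] the points $zk_y\tau^i(e)$ are different for different triples
$(z,y,i)\in Z\times Y\times\{0,1\}$.
\end{itemize}

Let us check that such a choice exists. For a given $y$, condition K1 excludes
$k_y(0)$ from the $10\eps$-neighborhoods of some segments and points. Their number is
bounded independently of $\eps$, since only finitely many legal triples are relevant.
So for small $\eps$, K1 holds on a non-empty open set of motions $k_y$.

Each coincidence forbidden by K2 defines a closed nowhere dense set of choices. This
is clear if the two $y$ differ. If $y$ and $i$ are the same and $z\ne z'$, a
coincidence means that $k_y\tau^i(e)$ is fixed by $z^{-1}z'$. If $y$ is the same and
the values of $i$ differ, then rotating $k_y$ about one of the points $e,\tau e$ moves
one side of the equation and not the other. So rational keys satisfying K1 and K2
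exist.

Whenever a point $w\kappa(0)$ as in K1 lies in a tile $(g,t)$ of that legal tiling,
we declare $g^{-1}w\kappa$ and $g^{-1}w\kappa\tau$ to be a pair of \emph{key sockets}
of $\Delta_{j(t)}$. Every such pair has the form $zk_y,zk_y\tau$ with $z\in Z$. By K2
there are finitely many pairs and different pairs are disjoint. By K1, K2 and U2, all
sockets of $\Delta_j$ have different sites.

\subsubsection{The stud and the pieces}

The stud $C$ is a square with a small rational side $\lambda$, centered at $e$, with
one spike of angle $\beta_1$ and one notch of angle $\beta_2$ on its upper side. Both
are small isosceles triangles with rational vertices, and their axes miss the center
of the square. Here $\beta<\beta_1<\beta_2<2\beta$, with $\beta$ much smaller than all
angles of the prototiles. The pieces are
\begin{align*}
\text{the frames}\quad &F_j=\text{the closure of }\Delta_j\setminus\textstyle\bigcup_s sC,
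\quad s\text{ ranging over the sockets of }\Delta_j,\\
\text{the staple}\quad &C\cup\tau C,\\
\text{the wheel}\quad &W=C\cup\textstyle\bigcup_\kappa\kappa(C\cup\tau C),
\quad\kappa\text{ ranging over the keys}.
\end{align*}
The stud $C$ of $W$ is its hub. For $y\in Y$ the sets $W$ and $yW$ overlap, since both
contain $yk_yC$.

The sockets and keys do not depend on $\lambda$. So we can take $\lambda$ small enough
for the following.
\begin{itemize}
\item[S1:] The studs of the wheel are disjoint, and so are those of the staple. In
each $\Delta_j$, the sites and the two points $\tau^{2p_j-1}e$, $\tau^{2q_j+1}e$ are
more than $10\lambda$ away from each other and from the sides.
\item[S2:] Let $s,s'$ be sockets of $\Delta_j,\Delta_{j'}$ and let
$x=s\tau^{\pm1}s'^{-1}$. If $\Delta_j$ and $x\Delta_{j'}$ overlap, then so do $F_j$
and $xF_{j'}$.
\end{itemize}
We have obtained a sharp set of $k+2$ rational pieces.

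\subsection{Proof of the correctness of the construction}

Again we start with the easy direction.

\begin{prop}\label{p-easy}
Given a legal tiling, put the frame $gF_{j(t)}$ and the wheel $g\tau^{2t}W$ for each of
its tiles $(g,t)$. The result can be completed by staples to a tiling of the plane.
\end{prop}
\begin{proof}
The frames cover everything except their sockets. In each corridor the hub leaves an
even number of sockets on either side of it, and we fill them with staples. If two
tiles share a side $ga=g'a'$ of length $\ell$, then $gH(a)=g'H(a')$. The four staples
placed by $ghu_\ell$, $h\in H(a)$, fill the eight side sockets at this side.

Every key of every wheel falls into a pair of key sockets. Suppose that two different
keys fall into the same pair. By K2 they are $wk_y$ and $w'yk_y$ for one and the same
$y$, and $w=w'y$. Then the forbidden offset $y=w'^{-1}w$ belongs to a legal triple,
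which is impossible. We fill the vacant pairs of key sockets with staples.
\end{proof}

\begin{prop}\label{p-hard}
Every tight packing by copies of these pieces covers the plane. In it the corridor of
every frame $gF_j$ contains a hub, and the first hub occupies a socket $\tau^{2t}$ with
$j(t)=j$. The pairs $(g,t)$ form a legal tiling.
\end{prop}
\begin{proof}
\emph{Step 1: every socket holds a stud, and every stud sits in a socket.}
At each socket $s$ a frame has a notch of angle $\beta_1$, and only studs have spikes
of this angle. The stud filling the notch is either $sC$ or its mirror image in the
axis of the spike. The mirror image sticks out of the hole and overlaps the frame, by
S1. In the same way, the notch of a stud is filled by a spike of angle $\beta_2$. Such
a spike belongs to a socket of a frame, and the stud must fill that socket. In
particular, the packing contains a frame.

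Consider any frame. Applying an isometry, we may assume that it is $F_j$ itself.

\emph{Step 2: the corridor.} Every stud $sC$ other than a hub has a partner
$s\tau^{\pm1}C$ in its staple or key. By S1, the partner of a stud in the corridor is
again in the corridor. The corridor has odd length, so it contains a hub. The sockets
before the first hub split into pairs. So the first hub is at $\tau^{2t}$ for some $t$
with $p_j\le t\le q_j$, and its wheel is $\tau^{2t}W$.

\emph{Step 3: the neighbors.} Let $a$ be a side of $\Delta_j$ and let
$s=hu_\ell\tau^i$ be a side socket at $a$. The stud in it is not a hub. Otherwise the
wheel $sW$ would overlap the wheel $\tau^{2t}W$, as $\tau^{-2t}s\in Y$. So the stud has
a partner, which sits in a socket $s'$ of some frame $xF_{j'}$. Thus
$xs'=s\tau^{\pm1}$, and $xs'(0)=s(0)$ is within $2\eps$ of the midpoint of $a$. By S2,
the polygons $\Delta_j$ and $x\Delta_{j'}$ cannot be distinct and overlap.

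If $s'$ were a corridor socket or a key socket, then $x\Delta_{j'}$ would contain the
disk of radius $10\eps$ about $s(0)$. It would then differ from $\Delta_j$ and overlap
it. So $s'=h'u_{\ell'}\tau^{i'}$ is a side socket at some side $a'$, and
$$
x=hu_\ell\,\tau^d\,u_{\ell'}^{-1}h'^{-1},\qquad d=i\pm1-i' .
$$
The midpoints of $a$ and $xa'$ are at most $4\eps$ apart. Suppose that $d\ne0$ or
$\ell'\ne\ell$. By~\eqref{e-dir}, the angle between $a$ and $xa'$ is then bounded below
independently of $\eps$. For small $\eps$ these sides cross, and again the polygons are
distinct and overlap. Hence $d=0$ and $\ell'=\ell$, so $x=hh'^{-1}$, $xa'=a$ and
$i'=1-i$. By U1 the point $xs'(e)$ lies beyond the side $a$. Therefore $x\Delta_{j'}$
shares the side $a$ with $\Delta_j$ and does not overlap it.

\emph{Step 4: the tiling.} Two frames adjoining one side from the same direction would
overlap. So the sides split into pairs, and by Lemma~\ref{l-cover} the polygons of the
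frames tile the plane side-to-side. All sockets are filled, so the packing covers the
plane.

Let $(g,t)$ and $(g',t')$ be neighbors. Their wheels $g\tau^{2t}W$ and $g'\tau^{2t'}W$
do not overlap, so the offset of their contact is not in $Y$. Hence the contact is
legal. Thus neighbors have the same handedness and matching colors, and the tiling is
legal.
\end{proof}

Proposition~\ref{p-hard} defines a local map from tilings by the pieces to legal
tilings, and this map commutes with isometries.\footnote{The map is well defined
because a frame and a wheel determine the isometries that place them. Split the sockets
of a frame, or the studs of the wheel, into maximal chains $s,s\tau,s\tau^2,\dots$ The
corridor is the only chain of odd length away from the sides, and the hub is the only
chain of odd length in the wheel.} By Proposition~\ref{p-easy} it is onto.
Theorem~\ref{th-rat} is proved.

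\section{On the Applicability of the Theorems}

\subsection{Substitutions of finite local complexity}

In the setting of~\cite{v1,v2}, tiles are shifts of finitely many polygons and the
inflation is a homothety. A substitution has \emph{finite local complexity} if, up to
shifts, its supertiles have finitely many vertex neighborhoods. We use two results of
Vereshchagin~\cite{v2}.
\begin{itemize}
\item If a substitution has finite local complexity, then its substitution tilings are
exactly the projections of the tilings by finitely many decorated polygons that obey a
certain shift-invariant local rule.
\item If all supertiles are side-to-side, the same holds for the hierarchical tilings
that are side-to-side at every level.
\end{itemize}
In both cases the decorated tilings have finite local complexity. So
Lemma~\ref{l-rules} turns the rule into a tile set, and Theorem~\ref{th-main} gives the
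following.

\begin{theorem}
For every planar polygonal substitution of finite local complexity, there is a
polyhedral set with connected interior that enforces a tile set whose legal tilings
project exactly onto the copies of the substitution tilings. If all supertiles are
side-to-side, the same is true for the hierarchical tilings that are side-to-side at
every level.
\end{theorem}

\subsection{The pinwheel substitution}

The pinwheel substitution inflates the right triangle with legs $1$ and $2$ by $\sqrt5$
and cuts it into five copies of itself. Regard this triangle as a quadrilateral with
vertices $(0,0)$, $(1,0)$, $(2,0)$, $(0,1)$. The substitution turns each unit side into
one hypotenuse, and the hypotenuse into five unit sides. It follows by induction that
all supertiles are side-to-side.

Radin~\cite{ra} constructed finitely many decorations of the triangle and of its mirror
image, and a motion-invariant local rule, with two properties. Some substitution tiling
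can be decorated so as to obey the rule. Every tiling that obeys the rule is
hierarchical, and so has tiles in infinitely many orientations.

Add to this rule the requirement that tiles meet side-to-side, and apply
Lemma~\ref{l-rules}. We get a rational tile set with $k=1$, to which
Theorem~\ref{th-rat} applies.

\begin{theorem}
There is a polyhedral set $T\subset\R^6$ that tiles $\R^6$, and every tiling by its
copies splits into parallel cylinders over a tiling of the plane by frames, wheels and
staples in which the frames form a hierarchical pinwheel tiling. In particular, $T$
occurs in infinitely many orientations in every tiling.
\end{theorem}

By Theorem~\ref{th-main}, in a larger dimension the pinwheel substitution is also
enforced by a connected tile.

\subsection{What is not proved}

The splitting into cylinders is unique, so every symmetry of a tiling by $T$ induces a
symmetry of the underlying planar tiling. Hence, if $\A$ has no periodic proper tiling,
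then no tiling by $T$ has a cocompact symmetry group. Periods parallel to the cylinders
are not excluded, so we do not claim that our tiles are strongly aperiodic. Nor do we
claim that they are topological balls.

The extra dimensions are essential to the method. We do not know whether the pinwheel
substitution can be enforced by one tile in the plane or in $\R^3$. We also do not know
whether some fixed dimension suffices in Theorem~\ref{th-main}.

\appendix
\section{Appendix}

For completeness we include the standard passage from local rules to colored sides.

Let $G$ be the group of shifts or the group of motions. Consider tilings of the plane
by $G$-images of finitely many labeled polygons. A \emph{local rule} is a $G$-invariant
set of forbidden fragments of bounded diameter. A family of tilings has \emph{finite
local complexity} if, for each $R$, its tilings have finitely many fragments of
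diameter at most $R$ up to $G$.

\begin{lemma}\label{l-rules}
Assume that the family $\mathcal F$ of tilings obeying a local rule is non-empty and has
finite local complexity. Then there is a tile set, whose colors determine the labels,
such that its proper tilings with colors erased are exactly the images of the tilings
from $\mathcal F$ under motions. If all tilings in $\mathcal F$ are side-to-side, then
its prototiles are the given polygons with no added vertices.
\end{lemma}
\begin{proof}
Let $R$ exceed the diameters of the forbidden fragments. In each tiling from
$\mathcal F$, declare every vertex lying on the boundary of a tile to be a vertex of
that tile. The tiling becomes side-to-side. Direct the sides of each tile
counterclockwise. Color a directed side $a$ by the $G$-class of the pair formed by $a$
and the set of labeled tiles within distance $R$ of $a$. The involution on colors
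reverses the direction of $a$. Take as prototiles the finitely many colored tiles that
arise, up to $G$. Every tiling from $\mathcal F$ becomes a proper tiling.

Conversely, consider a proper tiling $\T$. Each of its tiles $t$ lies, with its colors,
in a tiling $\T_t$ that is the image of a tiling from $\mathcal F$ under a motion. If
$t$ and $t'$ share a side, then $\T_t$ and $\T_{t'}$ agree within distance $R$ of that
side. Take a generic point $z$. The tiles of $\T$ meeting the open disk of radius $R$
about $z$ are linked to each other by sides meeting this disk. So their tilings $\T_t$
all have the same labeled tile at $z$. Taking $t\ni z$, we see that it is the tile of
$\T$ at $z$.

Hence $\T$ agrees with $\T_t$ at all distances less than $R$ from $t$. If $G$ is the
group of motions, this shows that $\T\in\mathcal F$. If $G$ is the group of shifts, then
a color determines the original direction of its side. So all tiles of $\T$ are rotated
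by the same angle, and after the inverse rotation $\T$ belongs to $\mathcal F$.
\end{proof}

\end{document}
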